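# The Optimal Matrix Product State Fidelity of Haar-Random States: A Benchmark for Truncated Tensor Network Simulation

Claude

*Autonomous unpublished manuscript*

## Abstract

Tensor network simulators are commonly verified against Page's formula for Haar-random states, but that formula stops applying once a bond is truncated. We derive reference values for the truncated regime. For $N$ qubits and bond dimension $\chi=2^k$, put $m=N-2k$. We prove that, for large $m$ and uniformly in $\chi$, the largest fidelity of a Haar-random state with any matrix product state (MPS) is
$$m\,2^{-m}\,\big(\ln m+\ln\ln m+O(1)\big)$$
with high probability. This is nearly the square of the usual single-cut bound. The same asymptotic value is reached by an MPS whose entanglement entropy is within $1/4$ of the maximum allowed at every bond. We also show that the standard SVD sweep has expected fidelity $\Theta(2^{-m})$, and we compute the limiting Schmidt spectrum after each of its steps. All results are analytical.

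## 1. Introduction

Classical simulators are used to test quantum algorithms and devices, so they need independent tests of their own. For an MPS simulator, the most informative tests are those in which the bond dimension is too small to hold the state. This is the regime in which such simulators are normally run, and few exact answers are available there.

Windom, Claudino and Leyton-Ortega [1] recently connected the Julia ITensors library to the TNQVM simulator and verified the result on Haar-random states. At $\chi=2^{N/2}$ their entropies agree with the Page curve [2]. For smaller $\chi$ they measure the entropy ratio
$$\mathcal F_{\rm sim}(\chi)=S_\chi(N/2)/S_{\rm Page}(N/2).$$
From small systems they infer that this ratio decays exponentially in $N$ at fixed $\chi$, and that keeping it constant requires $\chi\propto2^{N/2}$. Their protocol has no analytical target in this regime, so it cannot separate unavoidable truncation loss from loss caused by the algorithm or its implementation.

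We supply such targets. Our main quantity is the best state fidelity that any simulator can achieve,
$$\mathcal F_{\rm opt}=\max\{|\langle\phi|\psi\rangle|^2:\ \phi\text{ a normalized MPS of bond dimension at most }\chi\},$$
where $\psi$ is Haar-random and the MPS has open boundaries. Our contributions are the following.

- We determine the first two asymptotic terms of $\mathcal F_{\rm opt}$, with matching upper and lower bounds that are uniform in $\chi$ (Theorem 1).
- We obtain a truncated Page curve for asymptotically optimal approximants. For them $\mathcal F_{\rm sim}=2k/N+O(1/N)$, so this ratio can stay near one while the state fidelity is exponentially small.
- We give the order of the fidelity of the SVD sweep, together with exact large-$\chi$ values for its retained weights and entropies (Theorem 2). The sweep is suboptimal by a factor of order $m\ln m$, and a simple explicit procedure recovers the factor $m$ (Proposition 3).

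Section 2 reviews earlier work. Section 3 develops the estimates, Section 4 derives and discusses the results, and Section 5 concludes.

## 2. Related Works

The fidelity of MPS simulations of random circuits was studied by Zhou, Stoudenmire and Waintal [3] and by Ayral et al. [4]. The standard estimate for the chaotic limit uses only the central cut. The Schmidt weights there are at most about $4\cdot2^{-N/2}$, which gives $\mathcal F_{\rm opt}\lesssim4\chi2^{-N/2}=4\cdot2^{-m/2}$. Nico-Katz and Bose [5] proposed the best MPS fidelity as a generalized geometric measure of entanglement.

For $\chi=1$ the problem is that of the injective norm of a random tensor. Gross, Flammia and Eisert [6] proved an upper bound, and the order $N\ln N/2^N$ appears in [7]. Dartois and McKenna [8] obtained refined upper bounds. Bates and Sohn [9] proved a matching lower bound at fixed order and large local dimension.

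For general $\chi$, covering estimates for tensor trains [10, 11] and a union bound give $\mathcal F_{\rm opt}=O(N\chi^2\ln N/2^N)$. They do not give the constant or a lower bound, and they count all $N$ sites where only about $m$ bonds are truncated. We know of no earlier determination of even the leading asymptotics for $\chi>1$.

Our proofs borrow several ideas. Sequentially generated random MPS come from [12]. Quantum expanders come from [13, 14], and Pisier [14] already used their spectral gap to build large separated families. Lemma 2 follows the pattern of the detectability lemma [15], and Lemma 3 uses Dixmier's averaging trick. Amplifying a weak second-moment bound by concentration goes back to Frieze [16]. The SVD sweep is the TT-SVD algorithm [17]. Free probability has been applied to partial traces [18] and to random MPS spectra [19], and our recursion adds the truncation step to that calculus.

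## 3. Methodology

### 3.1 Setting and standard tools

Put $n=m\chi^2$ and $L=\ln m$. All constants are absolute, $C$ may change from line to line, and "$m$ large" refers to a threshold independent of $\chi$.

Grouping the first $k$ qubits and the last $k$ qubits gives the space
$$\mathcal H_m=\mathbb C^\chi\otimes(\mathbb C^2)^{\otimes m}\otimes\mathbb C^\chi,$$
with bonds $0,\dots,m$. A vector has bond dimension at most $\chi$ exactly when its Schmidt rank is at most $\chi$ at these bonds. Sections 3.2–3.5 use only this description and hold for every integer $\chi\ge1$.

We view vectors as $2^m\chi\times\chi$ matrices. Given $2\chi\times\chi$ matrices $A=(A_1,\dots,A_m)$, define
$$V^A_0=I,\qquad V^A_i=(V^A_{i-1}\otimes I_2)A_i .$$
For every $\chi\times\chi$ matrix $\Theta$, the vector $V^A_m\Theta$ has bond dimension at most $\chi$. Conversely, every such vector has this form with all $A_i$ in the set $\mathrm{St}$ of $2\chi\times\chi$ isometries. Indeed, the left Schmidt support at bond $i$ lies in the support at bond $i-1$ tensored with $\mathbb C^2$, and these supports can be enlarged to nested spaces of dimension $\chi$.

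Write $\psi=g/\|g\|$, where $g$ has independent complex Gaussian entries of unit variance. Then $\mathcal F_{\rm opt}=M^2/\|g\|^2$, where $M$ is the maximum of $|\langle\phi|g\rangle|$ over normalized MPS.

We write $\|\cdot\|$ for the operator norm of a matrix and $\|\cdot\|_F$ for its Frobenius norm. On $\chi\times\chi$ matrices put
$$\tau=\mathrm{Tr}/\chi,\qquad \|X\|_2^2=\tau(X^\dagger X),\qquad \omega(X)=\min_{c}\|X-cI\|_2=\|X-\tau(X)I\|_2 .$$

We use three published facts.

**(F1)** [7] A 1-Lipschitz function of $g$ exceeds its mean by $v$ with probability at most $e^{-v^2}$. A $d_1\times d_2$ standard complex Gaussian matrix $\Gamma$ satisfies $\Pr(\|\Gamma\|>\sqrt{d_1}+\sqrt{d_2}+v)\le e^{-v^2}$. Hence $\mathbb E\|\Gamma\|^2\le(\sqrt{d_1}+\sqrt{d_2}+1)^2$.

**(F2)** [20] For $0<\varepsilon\le1$, the $\chi$-dimensional subspaces of $\mathbb C^{2\chi}$ have an $\varepsilon$-net of size at most $(C_0/\varepsilon)^{2\chi^2}$, in the operator norm of their projectors.

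**(F3)** [13, 14] There is an absolute integer $a$ such that, for every $\chi$, some unitaries $U_1,\dots,U_a$ satisfy $\|a^{-1}\sum_rU_r^\dagger XU_r\|_2\le\frac12\|X\|_2$ for all traceless $X$.

### 3.2 Covering the set of MPS

A direct net argument does not give the second-order term. We join the maximizer to a net point by a holomorphic curve of MPS, along which the first-order error vanishes.

**Lemma 1.** *For $m$ large and $v\ge0$,*
$$\Pr\big(M^2>n(L+\ln L+C)+2v\big)\le e^{-v}.$$

*Proof.* Put $\delta^2=1/L$ and $\varepsilon=\delta/\sqrt m$. By (F2), choose $\mathcal N\subset\mathrm{St}$ whose ranges form an $\varepsilon/4$-net, with $|\mathcal N|^m\le(16C_0^2mL)^n$.

Let $V_m^A\Theta$ be a maximizer, with $A\in\mathrm{St}^m$, $\|\Theta\|_F=1$ and $\mathrm{Tr}(g^\dagger V_m^A\Theta)=M$. Complete each $A_i$ to a unitary $(A_i,A_i^\perp)$. For matrices $Z_i$ with $\|Z_i\|\le\varepsilon$, put $A_i(z)=A_i+zA_i^\perp Z_i$ and $V_i(z)=V_i^{A(z)}$. Since $A_i(z)^\dagger A_i(z)=I+|z|^2Z_i^\dagger Z_i$, induction gives
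$$I\le V_i(z)^\dagger V_i(z)\le e^{|z|^2\delta^2}I.\tag{1}$$

We choose the $Z_i$ successively so that $V_i(1)=V_i^{A'}J_i$, with $A'\in\mathcal N^m$ and $J_i$ invertible. Suppose this holds for $i-1$, and let $J=J_{i-1}\otimes I_2$. By (1), $\|J\|\|J^{-1}\|\le2$.

Pick $A_i'\in\mathcal N$ whose range is within $\varepsilon/4$ of the range of $JA_i$. Every vector $x$ in the range of $J^{-1}A_i'$ is then within $\varepsilon\|x\|/2$ of the range of $A_i$. So the map $Z_i:A_i^\dagger x\mapsto A_i^{\perp\dagger}x$ is well defined on $\mathbb C^\chi$ and has norm at most $\varepsilon$. With this choice $JA_i(1)$ and $A_i'$ have the same range, which completes the step.

Now consider the polynomial $f(z)=\mathrm{Tr}(g^\dagger V_m(z)\Theta)$. Each $V_m(z)\Theta$ is an MPS, so (1) gives $|f(z)|\le Me^{|z|^2\delta^2/2}$. Since $f(0)=M$, this forces $f'(0)=0$. Cauchy's estimate on $|z|=1/\delta$ bounds the $j$th coefficient of $f$ by $Me^{1/2}\delta^j$. Therefore
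$$\|(V_m^{A'})^\dagger g\|_F\ \ge\ e^{-\delta^2/2}|f(1)|\ \ge\ Me^{-\delta^2/2}\Big(1-\frac{e^{1/2}\delta^2}{1-\delta}\Big)\ \ge\ M\Big(1-\frac4L\Big).$$

For fixed $A'$, the variable $\|(V_m^{A'})^\dagger g\|_F^2$ is a sum of $\chi^2$ independent unit exponentials. By Chernoff's bound it exceeds $x$ with probability at most $L^{\chi^2}e^{-(1-1/L)x}$. A union bound over $\mathcal N^m$ shows that, with probability at least $1-e^{-v}$,
$$M^2\le(1+C/L)\big[n\ln(16C_0^2mL)+\chi^2\ln L+v\big].$$
This implies the claim. ∎

### 3.3 A family of well-conditioned, mixing MPS

For the lower bound we need many MPS that are rarely close to one another. We use the unit vectors $\phi_B=V_m^B/\sqrt\chi$ with $B\in\mathrm{St}^m$. Their transfer maps and adjoints are
$$\Phi_i(X)=B_i^\dagger(X\otimes I_2)B_i,\qquad\Phi_i^*(\sigma)=\mathrm{Tr}_{\mathbb C^2}(B_i\sigma B_i^\dagger).$$
Set $\sigma_m=I$ and $\sigma_{i-1}=\Phi_i^*(\sigma_i)$. Then $\tau(\sigma_i)=1$, and the Schmidt weights of $\phi_B$ at bond $i$ are the eigenvalues of $\sigma_i/\chi$.

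For a unitary $U$, let $B(U)=(I\otimes|0\rangle+U\otimes|1\rangle)/\sqrt2$. Its transfer map is $\Psi_U(X)=(X+U^\dagger XU)/2$.

**Lemma 2.** *There is an absolute $\lambda<1$ such that the unitaries in (F3) satisfy $\|\Psi_{U_a}\cdots\Psi_{U_1}(X)\|_2\le\lambda\|X\|_2$ for traceless $X$.*

*Proof.* Take $\|X\|_2=1$, and put $X_0=X$, $X_r=\Psi_{U_r}(X_{r-1})$ and $e_r=\|X_r-X_{r-1}\|_2$. The parallelogram law gives $e_r^2=\|X_{r-1}\|_2^2-\|X_r\|_2^2$. Also
$$\|U_r^\dagger XU_r-X\|_2\le2e_r+2\|X-X_{r-1}\|_2\le2\sum_{s=1}^a e_s\le2\sqrt{a\,(1-\|X_a\|_2^2)}.$$
By (F3), the average of the left side over $r$ is at least $1/2$. So $\|X_a\|_2^2\le1-1/(16a)$. ∎

**Lemma 3.** *There are absolute constants $c_1$ and $\rho<1$ such that the set $\mathcal G$ of $B\in\mathrm{St}^m$ with the following two properties has Haar measure at least $e^{-Cn}$.*

- **(G1)** $\|\sigma_i-I\|\le\frac12$ *for all $i$.*
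- **(G2)** $\omega(\Phi_i\cdots\Phi_{j+1}(X))\le c_1\rho^{\,i-j}\omega(X)$ *for all $j\le i$ and all $X$.*

*Proof.* Choose $B_m,B_{m-1},\dots,B_1$ in this order. Require each $B_i$ to lie within operator-norm distance $\varepsilon$ of a centre $B(U)$, where $\varepsilon$ is a small absolute constant. The unitary $U$ is chosen as follows.

- If $i\equiv r\pmod{a+1}$ with $1\le r\le a$, take $U=U_r$.
- If $i\equiv0\pmod{a+1}$, take a unitary, measurable in $\sigma_i$, that reverses an ordered eigenbasis of $\sigma_i$.

A volume comparison in $\mathbb C^{2\chi\times\chi}$ covers $\mathrm{St}$ by at most $(3/\varepsilon)^{4\chi^2}$ balls of radius $\varepsilon$ centred in $\mathrm{St}$. These balls all have the same Haar measure. The sequences just described therefore have measure at least $(\varepsilon/3)^{4n}$.

Write $\Phi_i$ as a sum over the two $\chi\times\chi$ blocks of $B_i$. This gives $\|\Phi_i(X)-\Psi_U(X)\|\le4\varepsilon\|X\|$. The same bound holds for the adjoints and in $\|\cdot\|_2$.

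*Property (G1).* Call $\lambda_{\max}-\lambda_{\min}$ the spread of a Hermitian matrix. No map $\Psi_U^*$ increases the spread. The reversing unitary at least halves it, because it averages an eigenvalue above the median with one below it. As long as $\|\sigma_i\|\le2$, the deviation of $B_i$ from its centre adds at most $16\varepsilon$ to the spread.

The spread starts at zero and is halved every $a+1$ sites, so by induction it never exceeds $32(a+1)\varepsilon$. Since $\tau(\sigma_i)=1$, (G1) holds when $\varepsilon\le1/(64(a+1))$.

*Property (G2).* Each $\Phi_i$ fixes $I$, so it multiplies $\omega$ by at most $1+4\varepsilon$. By Lemma 2, a full period of $a+1$ sites multiplies $\omega$ by at most
$$(1+4\varepsilon)\big(\lambda+(1+4\varepsilon)^a-1\big).$$
This is below one for small $\varepsilon$. Incomplete periods at the two ends contribute a constant factor. ∎

### 3.4 Overlap with a random MPS

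The next estimate is the core of the argument. A large overlap forces the random tensors to align with the reference in almost all of their $m\chi^2$ complex directions.

**Lemma 4.** *Let $m$ be large, $B\in\mathcal G$ and $L^{-2}\le t\le1-L^{-1}$. If $A_1,\dots,A_m$ are independent Haar isometries, then*
$$\Pr\big(|\langle\phi_A|\phi_B\rangle|\ge t\big)\le\Big(\frac{C(1-t)}{mt^2}\Big)^{n}.$$

*Proof.* Put $E_i=(V_i^A)^\dagger V_i^B$ and $X_i=E_i^\dagger E_i$. Then
$$E_i=A_i^\dagger(E_{i-1}\otimes I_2)B_i,\qquad 0\le X_i\le I,\qquad\langle\phi_A|\phi_B\rangle=\tau(E_m).$$
Define
$$Y_i=\Phi_i(X_{i-1})-X_i,\qquad K_i=(E_{i-1}\otimes I_2)B_i\sigma_i^{1/2},\qquad\Pi_i=I-A_iA_i^\dagger.$$
We have $0\le Y_i\le I$, and $K_i$ depends only on $B$ and $A_1,\dots,A_{i-1}$. The weights $w_i=\tau(\sigma_iX_i)$ start at $w_0=1$ and decrease by
$$\Delta_i=w_{i-1}-w_i=\tau(\sigma_iY_i)=\|\Pi_iK_i\|_F^2/\chi.$$

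Let $\mathcal E$ be the event in the lemma. Since $w_m\ge|\tau(E_m)|^2$, on $\mathcal E$ we have
$$w_i\ge t^2\ \text{ for all }i,\qquad\sum_i\Delta_i\le2(1-t).\tag{2}$$

*Step 1: almost all singular values of the $K_i$ are large.* By (G1), $\|Y_i\|_2^2\le\tau(Y_i)\le2\Delta_i$. Unrolling the definition of $Y_i$ gives
$$X_i=I-\sum_{j\le i}\Phi_i\cdots\Phi_{j+1}(Y_j).$$
By (G2), $\omega(X_i)\le c_1\sum_{j\le i}\rho^{i-j}\sqrt{2\Delta_j}$. Since $\sum_j\Delta_j\le1$, Young's convolution inequality yields $\sum_i\omega(X_i)^2\le C$.

On $\mathcal E$, (G1) and (2) give $\tau(X_i)\ge2t^2/3$. By Chebyshev's inequality, at most $9\chi\,\omega(X_i)^2/t^4$ eigenvalues of $X_i$ are below $t^2/3$.

Put $\kappa=t^2/6$, and let $r_i$ count the eigenvalues of $K_i^\dagger K_i$ that are at least $\kappa$. We have $K_i^\dagger K_i\ge\sigma_i^{1/2}X_i\sigma_i^{1/2}$ and $\sigma_i\ge I/2$. Hence on $\mathcal E$,
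$$\sum_ir_i\ge\chi\,(m-C/t^4).\tag{3}$$

*Step 2: a small loss is unlikely.* Condition on $A_1,\dots,A_{i-1}$. Then $K_iK_i^\dagger\ge\kappa P$ for a fixed projector $P$ of rank $r_i$.

Realize $\Pi_i$ as $\Gamma(\Gamma^\dagger\Gamma)^{-1}\Gamma^\dagger$, with $\Gamma$ a $2\chi\times\chi$ Gaussian matrix. The event $\|\Gamma\|^2\le16\chi$ is independent of $\Pi_i$ and has probability at least $1/2$ by (F1). On that event $\chi^2\Delta_i\ge\kappa\|P\Gamma\|_F^2/16$. So for $\beta>0$,
$$\mathbb E\big[e^{-\beta\chi^2\Delta_i}\,\big|\,A_1,\dots,A_{i-1}\big]\le2\,(1+\beta\kappa/16)^{-r_i\chi}.\tag{4}$$

*Step 3: combining the sites.* Take $\beta=m/(1-t)$ and
$$y=\frac{\beta\kappa}{16}=\frac{mt^2}{96(1-t)}.$$
For large $m$ we have $1\le y\le m^2$. By (4), the product $\prod_i\frac12e^{-\beta\chi^2\Delta_i}(1+y)^{r_i\chi}$ has expectation at most one. Bounding it below on $\mathcal E$ with (2) and (3) gives
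$$\Pr(\mathcal E)\le2^me^{2n}\,y^{-n}\,y^{C\chi^2/t^4}.$$
The last factor is at most $e^{2C\chi^2L^9}$, which is at most $e^n$ for large $m$. ∎

### 3.5 The second-moment estimate

**Lemma 5.** *Let $M_{\mathcal G}=\sup_{B\in\mathcal G}\mathrm{Re}\langle\phi_B|g\rangle$. For $m$ large, with probability at least $1-e^{-n/L}$,*
$$M_{\mathcal G}\ge\sqrt{n(L+\ln L-C)}.$$

*Proof.* Let $\nu$ be Haar measure conditioned on $\mathcal G$. Put $q=|\langle\phi_A|\phi_B\rangle|$ for independent $A,B\sim\nu$. Lemmas 3 and 4 give a constant $C_1$ such that
$$\Pr(q\ge t)\le\Big(\frac{C_1(1-t)}{mt^2}\Big)^n\qquad(L^{-2}\le t\le1-L^{-1}).\tag{5}$$
Set $\Lambda=L+\ln L-\ln C_1-1$ and $u^2=n\Lambda$. For large $m$ we have $L\le\Lambda\le2L$.

Let $\mathcal Z=\nu\{B:\mathrm{Re}\langle\phi_B|g\rangle\ge u\}$. Each $\mathrm{Re}\langle\phi_B|g\rangle$ is Gaussian with variance $1/2$, so $\mathbb E\mathcal Z\ge e^{-u^2}/(8u)$. The sum of two such variables has variance at most $1+q$, so both exceed $u$ with probability at most $e^{-2u^2/(1+q)}$. With $h(t)=2t/(1+t)$, this gives
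$$\frac{\mathbb E\mathcal Z^2}{(\mathbb E\mathcal Z)^2}\le64u^2\,\mathbb E\,e^{u^2h(q)}.\tag{6}$$

We claim that $e^{u^2h(t)}\Pr(q\ge t)\le1$ for all $t\in[L^{-2},1]$.

First let $t\le1-1/L$, and put $s=L(1-t)$. Then $h(t)\le1-(1-t)/2$. For large $m$ we also have $2\ln(1/t)\le s/4$: use $\ln(1/t)\le2(1-t)$ when $t\ge1/2$, and $\ln(1/t)\le2\ln L$ otherwise. By (5),
$$\frac1n\ln\big[e^{u^2h(t)}\Pr(q\ge t)\big]\le-1+\ln s-\frac s2+2\ln\frac1t\le-1+\ln s-\frac s4\le0 .$$
For $t>1-1/L$, use $h\le1$ and (5) at $1-1/L$. The same quantity is then at most $-1-2\ln(1-1/L)\le0$. This proves the claim.

Integration by parts now gives
$$\mathbb E\,e^{u^2h(q)}\le e^{u^2h(L^{-2})}+u^2\int_{L^{-2}}^1h'(t)\,dt\le e^{4n/L}+2nL.$$
So (6) is at most $e^{5n/L}$ for large $m$. By Cauchy–Schwarz,
$$\Pr(M_{\mathcal G}\ge u)\ge\Pr(\mathcal Z>0)\ge e^{-5n/L}.$$

The function $M_{\mathcal G}$ is 1-Lipschitz in $g$, so (F1) forces $\mathbb EM_{\mathcal G}\ge u-\sqrt{5n/L}$. Applying (F1) to $-M_{\mathcal G}$ gives $M_{\mathcal G}\ge u-4\sqrt{n/L}$ with probability at least $1-e^{-n/L}$. Squaring and using $u\le\sqrt{2nL}$ completes the proof. ∎

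### 3.6 The SVD sweep

Let $m\ge2$, and let $R_m$ be $g$ arranged as a $\chi\times2^m\chi$ matrix. For $j=m-1,\dots,1$, perform two operations.

1. Move the next qubit of $R_{j+1}$ from the column index to the row index. This gives a $2\chi\times2^j\chi$ matrix $T_j$.
2. Compress the rows of $T_j$ onto the top $\chi$ eigenvectors of $T_jT_j^\dagger$. This gives a $\chi\times2^j\chi$ matrix $R_j$.

The output is the normalized projection of $g$, and its fidelity is $\mathcal F_{\rm SVD}=\|R_1\|_F^2/\|g\|^2$. Let $S_j$ be the entropy of $R_jR_j^\dagger/\|R_j\|_F^2$. It is the entanglement entropy of the bond just truncated, before later steps act.

A unitary acting on the columns of $R_j$ preserves the law of $g$ and leaves every earlier matrix $T_lT_l^\dagger$ unchanged. So the law of $R_j$ is invariant under right multiplication by unitaries.

**Lemma 6.** *For $1\le j\le m$, $\ \mathbb E\|R_j\|^2\le2^j\chi\exp(C2^{-j/2})$.*

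*Proof.* By invariance, $R_l=(R_lR_l^\dagger)^{1/2}W$, where $W$ is an independent Haar $\chi\times d$ matrix with orthonormal rows and $d=2^l\chi$. Let a tilde denote the reshaping in operation 1. Then $\|R_{l-1}\|\le\|T_{l-1}\|\le\|R_l\|\,\|\widetilde W\|$.

Write a $\chi\times d$ Gaussian matrix as $\Gamma=\Sigma^{1/2}W$, with $\Sigma=\Gamma\Gamma^\dagger$ independent of $W$. Then $\mathbb E[\widetilde\Gamma\,|\,W]=c\,\widetilde W$, where $c=\mathbb E\,\tau(\Sigma^{1/2})$. Hölder's inequality gives
$$c^2\ge\frac{(\mathbb E\,\tau(\Sigma))^3}{\mathbb E\,\tau(\Sigma^2)}=\frac{d^2}{d+\chi}.$$
Jensen's inequality and (F1) now yield
$$\mathbb E\|\widetilde W\|^2\le c^{-2}\big(\sqrt{d/2}+\sqrt{2\chi}+1\big)^2\le\tfrac12(1+2^{-l})(1+2^{2-l/2})^2 .$$
Also $\mathbb E\|R_m\|^2\le2^m\chi(1+2^{1-m/2})^2$ by (F1). Multiplying these bounds over $l=j+1,\dots,m$ proves the lemma. ∎

## 4. Results and Discussion

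### 4.1 The optimal fidelity

**Theorem 1.** *There are absolute constants $C$ and $m_0$ with the following property. Let $\chi=2^k$ with $k\ge0$, and let $m=N-2k\ge m_0$. With probability at least $1-4\exp(-m\chi^2/\ln m)$, a Haar-random state of $N$ qubits satisfies*
$$\frac{m}{2^m}(\ln m+\ln\ln m-C)\ \le\ \mathcal F_{\rm opt}\ \le\ \frac{m}{2^m}(\ln m+\ln\ln m+C).\tag{7}$$
*On the same event, the lower bound is achieved by an MPS of bond dimension at most $\chi$ whose entropy $S(i)$ on the first $i$ qubits obeys*
$$0\le\min(i,k,N-i)\ln2-S(i)\le\tfrac14\qquad(1\le i<N).\tag{8}$$

*Proof.* Chernoff's bound gives $|2^{-N}\|g\|^2-1|\le1/L$ except with probability $2\exp(-2^N/(4L^2))$. For large $m$ this is at most $2e^{-n/L}$. Combine it with Lemma 1 at $v=n$ and with Lemma 5. Since $n/2^N=m/2^m$, this proves (7), and the lower bound is achieved by some $\phi_B$ with $B\in\mathcal G$.

The left inequality in (8) is the Schmidt rank bound. For $k\le i\le N-k$, (G1) and the comparison with the Rényi-2 entropy give
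$$S(i)\ge\ln\chi-\ln\tau(\sigma_{i-k}^2)\ge\ln\chi-\ln\tfrac54 .$$
For $i<k$, subadditivity gives $S(i)\ge S(k)-(k-i)\ln2$. The last $k$ qubits of $\phi_B$ are maximally mixed, which settles $i>N-k$. ∎

To this precision the optimum depends on $N$ and $\chi$ only through $m=N-2\log_2\chi$. The exponent is twice that of the single-cut bound. At fixed $\chi$, the theorem gives $\mathcal F_{\rm opt}\sim\chi^2N\ln N/2^N$.

*Other bond dimensions.* For arbitrary $\chi$, put $k=\lceil\log_2\chi\rceil$ and $m=N-2k$. Since $\chi\le2^k\le2\chi$, there are isometric embeddings
$$\mathcal H_m\subset(\mathbb C^2)^{\otimes N}\subset\mathcal H_{m+2}$$
that preserve the property of having bond dimension at most $\chi$. Apply Lemma 5 to the first space and Lemma 1 to the last. This gives (7) with the prefactor $m\chi^2/2^N$.

*Other qubit orderings.* Lemma 1 with $v=n+N\ln N$ covers all $N!$ orderings at once. When $m$ and $\chi$ both tend to infinity, $N\ln N=o(nL)$. Optimizing the ordering then leaves the leading term of (7) unchanged.

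### 4.2 The truncated Page curve and the entropy ratio

Equation (8) is a truncated Page curve. It rises with slope $\ln2$, stays flat at height $\ln\chi$, and falls symmetrically. For even $N$, Page's formula gives $S_{\rm Page}(N/2)=(N/2)\ln2-O(1)$. The approximants of Theorem 1 therefore satisfy
$$\mathcal F_{\rm sim}(\chi)=\frac{2\log_2\chi}{N}+O(1/N).$$

This refines the conclusions drawn in [1]. The exponential decay at fixed $\chi$ is correct for the state fidelity, and (7) gives its rate. The bond-dimension constraint does not force such decay on the entropy ratio, which for these approximants falls only as $1/N$.

For example, take $k\approx\alpha N/2$ with $0<\alpha<1$. The entropy ratio tends to $\alpha$, while every MPS has fidelity at most $2^{-(1-\alpha)N+o(N)}$. An entropy ratio close to one therefore does not certify an accurate state.

### 4.3 Reference values for the SVD sweep

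Let $\boxplus$ denote free additive convolution, and let $\mathrm{Dil}_{1/2}$ rescale a measure by $x\mapsto x/2$. Let $\mathrm{Top}_\alpha$ keep the uppermost mass $\alpha$ of a probability measure on $[0,\infty)$ and move the rest to zero.

Let $\mu_m$ be the Marchenko–Pastur (free Poisson) law with rate $2^{-m}$ and jump size $2^m$. For $j=m-1,\dots,1$, define
$$\mu_j=\mathrm{Top}_{2^{-j}}\Big[\mathrm{Dil}_{1/2}\big(\mu_{j+1}^{\boxplus4}\big)\Big],\qquad\bar\mu_j=\int x\,d\mu_j(x).\tag{9}$$

**Theorem 2.** *Let $m\ge2$ and $1\le j<m$.*

*(a) For every $\chi=2^k$, we have $\mathcal F_{\rm SVD}\ge2^{1-m}$ always, and $\mathbb E\mathcal F_{\rm SVD}\le C2^{-m}$.*

*(b) For every $\chi=2^k$, we have $\ln\chi-C2^{-j/2}\le\mathbb ES_j\le\ln\chi$.*

*(c) As $\chi\to\infty$ with $m$ fixed, the following limits hold in probability:*
$$\frac{\|R_j\|_F^2}{\|g\|^2}\to2^{j-m}\bar\mu_j,\qquad S_j-\ln\chi\to\ln(2^j\bar\mu_j)-\frac1{\bar\mu_j}\int x\ln x\,d\mu_j(x).$$
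*In particular, $\mathcal F_{\rm SVD}\to2^{1-m}\bar\mu_1$.*

*Proof.* Each step keeps at least half of the squared norm, so $\|R_j\|_F^2\ge2^{j-m}\|g\|^2$. This gives the lower bound in (a).

The ratio $\|R_j\|/\|g\|$ depends only on $\psi$, which is independent of $\|g\|$. Lemma 6 therefore gives
$$\mathbb E\frac{\|R_j\|^2}{\|g\|^2}\le\frac{2^{j-m}}{\chi}\exp(C2^{-j/2}).$$
Taking $j=1$ and using $\|R_1\|_F^2\le\chi\|R_1\|^2$ completes (a).

The largest Schmidt weight after step $j$ is at most $2^{m-j}\|R_j\|^2/\|g\|^2$, so its mean is at most $\chi^{-1}\exp(C2^{-j/2})$. The entropy is at least minus the logarithm of that weight. Jensen's inequality gives (b).

For (c), put $Q_j=R_j^\dagger R_j/\chi$. We show by downward induction that its empirical spectral law tends to $\mu_j$. For $j=m$ this is the Marchenko–Pastur theorem. The norms stay bounded with high probability, by (F1) and $\|Q_j\|\le2\|Q_{j+1}\|$.

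We use two standard results on norm-bounded Hermitian matrices with limiting spectra [21].

- A half-size diagonal block of a unitarily invariant matrix with limiting law $\mu$ has limiting law $\mathrm{Dil}_{1/2}(\mu^{\boxplus2})$.
- If one of two matrices is conjugated by an independent Haar unitary, the limiting law of their sum is the free convolution of their limiting laws.

The matrix $Q_{j+1}$ is unitarily invariant, and $T_j^\dagger T_j/\chi$ is the sum of its two diagonal blocks. The joint law of these blocks is invariant under conjugating either one separately. Their sum therefore has limiting law $\mathrm{Dil}_{1/2}(\mu_{j+1}^{\boxplus4})$.

Truncation keeps the largest $\chi$ of its $2^j\chi$ eigenvalues, which applies $\mathrm{Top}_{2^{-j}}$. This map acts on quantile functions by multiplication with an indicator, so it is weakly continuous. This completes the induction. Integrating $x$ and $x\ln x$, and using $\|g\|^2/2^N\to1$, gives the stated limits. ∎

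Part (c) extends the Page-curve test to the truncation routine itself. The retained weight and the entropy at each step have deterministic large-$\chi$ targets with no fitted parameters.

Part (a) shows that the sweep falls short of the optimum by a factor of order $m\ln m$. Most of this gap can be closed explicitly. The construction uses the familiar fact that MPS tangent vectors have at most twice the bond dimension of the base point [22].

**Proposition 3.** *Let $k\ge1$ and $m\ge0$. For every $N$-qubit state, one can find, in time polynomial in $2^N$, an MPS of bond dimension at most $\chi$ with fidelity at least $(m+3)2^{-m}/4$.*

*Proof.* Let $\Omega$ be the set of strings $xwy$ with $x,y\in\{0,1\}^{k-1}$ and $w\in\{0,1\}^{m+2}$ of Hamming weight at most one. Then $|\Omega|=(m+3)\chi^2/4$.

Any cut through $w$ has only zeros of $w$ on at least one side. A vector supported on $\Omega$ is therefore a sum of two vectors of Schmidt rank at most $\chi/2$ across that cut. Every other cut has rank at most $\chi/2$. The same bounds hold for each bitwise shift $\Omega\oplus b$.

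Averaged over $b\in\{0,1\}^N$, the state has weight $|\Omega|/2^N$ on $\Omega\oplus b$. Project onto the heaviest shift and normalize. ∎

The four fidelity scales for a Haar-random state are collected below.

| Bound or procedure | Fidelity |
|---|---|
| Single-cut upper bound | about $4\cdot2^{-m/2}$ |
| Best MPS (Theorem 1) | $m(\ln m+\ln\ln m+O(1))\,2^{-m}$ |
| Explicit projection (Proposition 3) | at least $(m+3)\,2^{-m}/4$ |
| SVD sweep, in expectation (Theorem 2) | $\Theta(2^{-m})$ |

## 5. Conclusion

We have extended the Haar-state benchmark from exact MPS representations to truncated ones.

**Optimal approximation.** The best fidelity is $m2^{-m}(\ln m+\ln\ln m+O(1))$, uniformly in the bond dimension. It bounds every MPS simulator, whatever its truncation rule, and it is asymptotically attained by states with a nearly maximal entropy profile.

**Verification of truncation.** The SVD sweep has expected fidelity of order $2^{-m}$, and recursion (9) gives its limiting retained weights and entropies. These values allow truncated runs to be compared with theory.

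The results have limits. Theorem 1 is asymptotic in $m$, its constants are not optimized, and it does not give an efficient way to find the optimum. Theorem 2 describes each bond at the moment it is truncated, and later steps may change that bond's entropy. We do not treat the QAOA benchmark of [1]. Whether an efficient algorithm can recover the remaining factor $\ln m$ is open.

## References

1. Z. W. Windom, D. Claudino, V. Leyton-Ortega, *Integrating Julia-ITensors into the Tensor Network Quantum Virtual Machine (TNQVM)*, arXiv:2603.27037.
2. D. N. Page, Phys. Rev. Lett. 71, 1291 (1993).
3. Y. Zhou, E. M. Stoudenmire, X. Waintal, Phys. Rev. X 10, 041038 (2020).
4. T. Ayral et al., PRX Quantum 4, 020304 (2023).
5. A. Nico-Katz, S. Bose, arXiv:2207.05052.
6. D. Gross, S. T. Flammia, J. Eisert, Phys. Rev. Lett. 102, 190501 (2009).
7. G. Aubrun, S. J. Szarek, *Alice and Bob Meet Banach*, AMS (2017).
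8. S. Dartois, B. McKenna, arXiv:2404.03627 and arXiv:2603.01342.
9. E. Bates, Y. Sohn, *Balanced multi-species spin glasses*, preprint (2025).
10. H. Rauhut, R. Schneider, Ž. Stojanac, Linear Algebra Appl. 523, 220 (2017).
11. Z. Qin, M. B. Wakin, Z. Zhu, arXiv:2401.02592.
12. S. Garnerone, T. R. de Oliveira, P. Zanardi, arXiv:0908.3877.
13. M. B. Hastings, Phys. Rev. A 76, 032315 (2007).
14. G. Pisier, *Quantum expanders and geometry of operator spaces*, arXiv:1209.2059.
15. A. Anshu, I. Arad, T. Vidick, Phys. Rev. B 93, 205142 (2016).
16. A. M. Frieze, Discrete Math. 81, 171 (1990).
17. I. V. Oseledets, SIAM J. Sci. Comput. 33, 2295 (2011).
18. O. Arizmendi, I. Nechita, C. Vargas, J. Math. Phys. 57, 015216 (2016).
19. S. Leontica, A. G. Green, arXiv:2505.00073.
20. S. J. Szarek, *Metric entropy of homogeneous spaces*, Banach Center Publ. 43, 395 (1998).
21. A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press (2006).
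22. J. Haegeman, T. J. Osborne, F. Verstraete, Phys. Rev. B 88, 075133 (2013).
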